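\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\cD}{\mathcal D}
\newcommand{\cO}{\mathcal O}
\newcommand{\cT}{\mathcal T}
\newcommand{\cU}{\mathcal U}
\newcommand{\cX}{\mathcal X}
\newcommand{\cY}{\mathcal Y}
\newcommand{\ba}{\mathbf a}
\newcommand{\bb}{\mathbf b}
\newcommand{\bp}{\mathbf p}
\newcommand{\bu}{\mathbf u}
\newcommand{\bx}{\mathbf x}
\newcommand{\by}{\mathbf y}
\newcommand{\bz}{\mathbf z}
\newcommand{\bF}{\mathbf F}
\newcommand{\bS}{\mathbf S}
\newcommand{\bU}{\mathbf U}
\newcommand{\bW}{\mathbf W}
\newcommand{\bX}{\mathbf X}
\newcommand{\bY}{\mathbf Y}
\newcommand{\eps}{\varepsilon}
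\newcommand{\floor}[1]{\lfloor #1\rfloor}

\begin{document}

\title[A short proof of the free path asymptotics]{A short proof of the free path asymptotics for a random flight process in an external field}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Hening, Rizzolo and Wayman determined the limiting mean and covariance of one step of a high velocity random flight in a central field with a variable density of scatterers. We give a short proof of their theorem under the original hypotheses. When trajectories are parametrized by optical length, a step is obtained by following a fixed curve for a small, independent, exponentially distributed length. The theorem then follows from Taylor's formula and dominated convergence, with a virial inequality controlling the time spent near turning points. We also derive their two diffusion approximations, and we prove the free path theorem without spherical symmetry.
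\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The random flight process considered here describes a particle that obeys Newton's law between collisions and chooses a new direction at each collision. Processes of this kind are Boltzmann--Grad limits of the Lorentz gas with randomly placed scatterers \cite{S78}. Diffusion limits in a uniform field were obtained by Ravishankar and Triolo \cite{RT99} for a constant density of scatterers, and by Burdzy and Rizzolo \cite{BR} for a variable density. Hening, Rizzolo and Wayman \cite{HRW} treated general central fields. Their main theorem gives the first two moments of the displacement and duration of a free path in a high velocity limit.

Two features make this theorem delicate. The drift is a second order effect, to which the dependence of the flight time on the initial direction contributes. Also, the collision rate vanishes where the particle comes to rest, so rare flights might last a long time. The proof in \cite[Section 2]{HRW}, which extends the method of \cite{BR} and is the only one we know of, consists of eight lemmas and two corollaries. It compares the durations of excursions into and out of a boundary annulus, deduces tail bounds and convergence of moments for the flight time, and computes the correlation of that time with the direction. It then treats the drift and the covariance by separate truncated expansions.

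We replace these steps by two deterministic lemmas in which the scaling parameter does not appear. A change of parameter along the trajectory removes the correlation, and one differential inequality replaces the study of excursions.

The ingredients are classical. Inverting the integrated rate at an exponential variable is the usual way to sample a waiting time \cite[Chapter VI]{D86}. The exponential law of the integrated rate is also used in \cite[Lemmas 2.8 and 2.9]{HRW}, and \cite[Section 2.1]{BR} studies a model with flights of unit length, but in both places the expansions are made in physical time. Replacing time by a length at fixed energy is familiar from the Jacobi--Maupertuis principle; see \cite{M14}. Expansion along a curve followed for a small random length is the standard approach to geodesic random walks \cite{J75,P76}; see \cite{APS} for a recent application to motion along vector fields. Our differential inequality is a localized form of the virial identity of Clausius \cite{C70}. The passage from the free path to the diffusion limits follows the plan of \cite{HRW}.

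\subsection{The model}\label{ss:model}
A particle of mass $m$ and energy $E$ moves in $\R^3$ in a potential $\cU$, among scatterers of density $g$. Both $\cU$ and $g$ are radial, and we also regard them as functions of $r=\|\bx\|$. The speed, acceleration and collision rate at $\bx$ are
\[
v(\bx)=\sqrt{\tfrac2m\bigl(E-\cU(\bx)\bigr)},\qquad
\bF(\bx)=-\frac{\nabla\cU(\bx)}{m},\qquad
\lambda(\bx)=g(\bx)v(\bx).
\]
The \emph{trajectory} from $\bx\neq0$ in the direction $\bu\in\bS^2$ solves
\[
\ddot\by=\bF(\by),\qquad \by(0)=\bx,\qquad \dot\by(0)=v(\bx)\bu,
\]
and so satisfies $\|\dot\by\|=v(\by)$. In a \emph{flight} from $\bx$, the particle chooses a uniform direction $\bU$ and follows the corresponding trajectory for a time $N$, where
\begin{equation}\label{e:N}
\P(N>t\mid\bU)=e^{-\ell(t)},\qquad \ell(t)=\int_0^t\lambda(\by(q))\,dq .
\end{equation}
The random flight process is a succession of such flights. We call $\ell$ the \emph{optical length}. It is arc length weighted by $g$.

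As in \cite{HRW}, a trajectory that reaches the origin at time $T$ is continued by $\by(T+t)=-\by(T-t)$, so its visits to the origin are isolated. If a trajectory acquires infinite length by a finite time $t_*$, a collision occurs earlier, and we consider it only on $[0,t_*)$. Otherwise we put $t_*=\infty$. Our estimates hold for every solution of the equation of motion, so if solutions are not unique, any measurable choice will do.

\subsection{Heuristics}
The duration $N$ of a flight depends on $\bU$ in a complicated way. Its optical length $\ell(N)$ is a standard exponential variable independent of $\bU$. The scaling below leaves the trajectories unchanged as curves and multiplies $g$ by $\sqrt n$. If we parametrize the curves by unscaled optical length, the only effect of $n$ on the displacement is therefore to shrink this exponential variable by the factor $n^{-1/2}$. The first derivative of the curve should then give the covariance, and its second derivative the drift.

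\subsection{Scaling and assumptions}
We work under the hypotheses of \cite{HRW}.

\smallskip
\textbf{(A1)} The $n$th process $(\bX^n(t))_{t\ge0}$ has density $\sqrt n\,g$, potential $\cU/\sqrt n$ and energy $E/\sqrt n$.

\smallskip
\textbf{(A2)} The motion takes place in $\cD_3=\{\bx:\|\bx\|\in\cD\}$, where $\cD\subset[0,\infty)$ is a closed interval with endpoints $0\le h_-<h_+\le\infty$, and $\cU<E$ on $\cD^\circ=(h_-,h_+)$.

\smallskip
\textbf{(A3)} If $h_->0$, then $\cU(h_-)=E$ and $\cU'(h_-)<0$. If $h_+<\infty$, then $\cU(h_+)=E$ and $\cU'(h_+)>0$. If $h_-=0$, then $\cU(0)<E$. If $h_+=\infty$, then $\sup_{r\ge h_-+\delta}\cU(r)<E$ for each $\delta>0$.

\smallskip
\textbf{(A4)} $\cU\in C^1(\cD)$. When $\cD=[0,h_+]$ it suffices that $\cU\in C^1((0,h_+])$, and the condition $\cU(0)<E$ then means $\limsup_{r\downarrow0}\cU(r)<E$.

\smallskip
\textbf{(A5)} $g\in C(\cD)\cap C^1(\cD^\circ)$ and $g_0:=\inf_{\cD}g>0$.

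\smallskip
Thus $v$ and $g$ are positive and $C^1$ on $\cO=\{\bx:\|\bx\|\in\cD^\circ\}$. The set of turning points $Z=\{\bx\in\cD_3:v(\bx)=0\}$ consists of at most two spheres of positive radius, and
\begin{equation}\label{e:Z}
\begin{gathered}
\bF\neq0\text{ on }Z,\\
\lambda\text{ is bounded away from $0$ outside each neighborhood of }Z.
\end{gathered}
\end{equation}

\subsection{Results}
Let $\bX^n_k$ be the place and $n^{3/4}\cT^n_k$ the time of the $k$th collision of the $n$th process. When this Markov chain starts at $(\bx,t)$, write
\[
\Delta^n=(\bX^n_1-\bx,\ \cT^n_1-t)\in\R^4
\]
for its first step, whose law does not depend on $t$. On $\cO$ define
\[
\bb=-\frac1{3g^2}\left(\frac{2\nabla\cU}{mv^2}+\frac{\nabla g}{g}\right).
\]

\begin{theorem}[{\cite[Theorem 1.3]{HRW}}]\label{t:main}
Let $S\subset\cD^\circ$ be compact. As $n\to\infty$, uniformly for $\|\bx\|\in S$ and $t\ge0$,
\begin{align*}
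n\E[\Delta^n]&\to\left(\bb(\bx),\frac1{g(\bx)v(\bx)}\right),\\
n\E[\Delta^n_i\Delta^n_j]&\to\frac{2\delta_{ij}}{3g(\bx)^2}&&(1\le i,j\le3),\\
n\E[\Delta^n_i\Delta^n_4]&\to0&&(1\le i\le4).
\end{align*}
\end{theorem}

Section \ref{s:free} contains the whole proof, which uses only calculus and dominated convergence.

For completeness we also deduce the two diffusion approximations. Fix $l<u$ in $\cD^\circ$, put $K=\{\bx:l\le\|\bx\|\le u\}$, and start the particle at time $0$ from a point $\bx_0$ of the interior $K^\circ$. Let $\cX$ be the diffusion from $\bx_0$, killed on leaving $\cO$, whose generator on $C_c^2(\cO)$ is
\[
Gf=\frac1{3g^2}\sum_{i=1}^3\partial_i^2f+\bb\cdot\nabla f .
\]
Let $\tau$, $\tau_n$ and $\iota_n$ be the exit times from $K$ of $(\cX_t)$, $(\bX^n_k)$ and $(\bX^n(t))$, respectively. We write $\Rightarrow$ for convergence in law, with the Skorokhod topology on paths.

\begin{theorem}[{\cite[Theorem 1.4]{HRW}}]\label{t:chain}
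Jointly with $\tau_n/n\Rightarrow\tau$,
\[
\left(\bX^n_{\floor{nt}\wedge\tau_n},\cT^n_{\floor{nt}\wedge\tau_n}\right)_{t\ge0}
\Rightarrow
\left(\cX_{t\wedge\tau},\int_0^{t\wedge\tau}\frac{ds}{\lambda(\cX_s)}\right)_{t\ge0}.
\]
\end{theorem}

\begin{theorem}[{\cite[Theorem 1.7]{HRW}}]\label{t:full}
Let $\Omega$ be the inverse of $t\mapsto\int_0^t\lambda(\cX_{s\wedge\tau})^{-1}ds$. Then
\[
\left(\bX^n\bigl((n^{3/4}t)\wedge\iota_n\bigr)\right)_{t\ge0}\Rightarrow\left(\cX_{\Omega(t)\wedge\tau}\right)_{t\ge0}.
\]
The limit is the diffusion with generator $gv\,G$, stopped on leaving $K$.
\end{theorem}

These are proved in Sections \ref{s:chain} and \ref{s:full}. Section \ref{s:general} extends Theorem \ref{t:main} to other dimensions and to fields without symmetry.

\section{The free path in optical length}\label{s:free}

We first show that a trajectory can neither travel far nor last long without accumulating optical length.

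\begin{lemma}\label{l:global}
There is a constant $C$ such that every trajectory satisfies
\[
\|\by(t)-\by(0)\|\le \ell(t)/g_0\qquad\text{and}\qquad t\le C\bigl(1+\ell(t)\bigr)\qquad(0\le t<t_*).
\]
\end{lemma}

\begin{proof}
The first bound follows from $\|\dot\by\|\le\lambda(\by)/g_0$. For the second, choose a smooth vector field $\bW$ with compact support in $\R^3\setminus\{0\}$ such that $\bW\cdot\bF>1$ on $Z$. This is possible because $\bF$ is a nonzero constant multiple of $\bx$ on each sphere of $Z$. The function
\[
\psi=\bW\cdot\bF-\|D\bW\|\,v^2,
\]
where $\|D\bW\|$ is the operator norm, is bounded and continuous on $\cD_3$. It exceeds $1$ on $Z$, and hence on a neighborhood of $Z$. Outside that neighborhood $\lambda$ is bounded away from $0$ by \eqref{e:Z}. So $\psi\ge1-C_1\lambda$ everywhere for some constant $C_1$, and
\[
\frac{d}{dt}\bigl(\bW(\by)\cdot\dot\by\bigr)
=\bW(\by)\cdot\bF(\by)+\dot\by\cdot D\bW(\by)\dot\by
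\ge\psi(\by)\ge1-C_1\lambda(\by).
\]
Visits to the origin are harmless, since $\bW$ vanishes near it. Integration gives $t\le C_1\ell(t)+2\sup(\|\bW\|v)$.
\end{proof}

Since $\bF\ne0$ on $Z$, a trajectory is never at rest during an interval of time, so the continuous function $\ell$ is strictly increasing. It tends to infinity as $t\uparrow t_*$, by Lemma \ref{l:global} if $t_*=\infty$ and by the definition of $t_*$ otherwise. We may therefore define, for all $s\ge0$,
\[
\theta(s)=\ell^{-1}(s),\qquad \bz(s)=\by(\theta(s)).
\]
While $\bz$ is in $\cO$, the chain rule gives
\begin{equation}\label{e:ode}
\theta'=\frac1{\lambda(\bz)},\qquad
\bz'=\frac{\dot\by(\theta)}{\lambda(\bz)},\qquad
\bz''=\ba(\bz,\bz'),
\end{equation}
where $\ba$ is the continuous function on $\cO\times\R^3$ defined by
\[
\ba(\bx,\bp)=\frac{\bF(\bx)}{\lambda(\bx)^2}-\bigl(\bp\cdot\nabla\log\lambda(\bx)\bigr)\,\bp .
\]

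\begin{lemma}\label{l:taylor}
Let $H\subset\cO$ be compact. There is a bounded nondecreasing function $\rho$ on $(0,\infty)$, with $\rho(0+)=0$, such that for every trajectory from $\bx\in H$ in any direction $\bu$, and every $s>0$,
\[
\Bigl\|\bz(s)-\bx-s\bp-\frac{s^2}2\ba(\bx,\bp)\Bigr\|\le s^2\rho(s),
\qquad
\Bigl|\theta(s)-\frac{s}{\lambda(\bx)}\Bigr|\le s\rho(s),
\]
where $\bp=\bz'(0)=\bu/g(\bx)$.
\end{lemma}

\begin{proof}
All bounds and limits in this proof are uniform over trajectories from $H$. Divide the two left sides by $s^2$ and $s$, respectively. It suffices to show that these quotients are bounded and tend to $0$ with $s$, since we can then let $\rho(s)$ be their supremum over all trajectories and over $(0,s]$.

Lemma \ref{l:global} says that $\|\bz(s)-\bx\|\le s/g_0$ and $\theta(s)\le C(1+s)$. This bounds the quotients on $[s_0,\infty)$ for any $s_0>0$. It also lets us choose $s_0$ so that $\bz$ stays in a fixed compact subset of $\cO$ on $[0,s_0]$. There $\|\bz'\|\le1/g_0$, so $(\bz,\bz')$ stays in a fixed compact set, on which $\ba$ and $1/\lambda$ are bounded and uniformly continuous. By \eqref{e:ode} we get $(\bz(s),\bz'(s))=(\bx,\bp)+O(s)$. Hence $\bz''(s)$ and $\theta'(s)$ are bounded on $[0,s_0]$ and tend to $\ba(\bx,\bp)$ and $1/\lambda(\bx)$ as $s\to0$. Integrate the first twice and the second once.
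\end{proof}

\begin{proof}[Proof of Theorem \ref{t:main}]
Put $\eps=n^{-1/2}$. By (A1), the $n$th process has trajectories $t\mapsto\by(n^{-1/4}t)$ and collision rate $n^{1/4}\lambda$. By \eqref{e:N}, its flight time $N^n$ satisfies
\[
\P(N^n>t\mid\bU)=\exp\bigl(-\ell(n^{-1/4}t)/\eps\bigr).
\]
We may thus take $N^n=n^{1/4}\theta(\eps\xi)$, where $\xi$ is a standard exponential variable independent of $\bU$. Then
\begin{equation}\label{e:step}
\Delta^n=\bigl(\bz(\eps\xi)-\bx,\ \eps\,\theta(\eps\xi)\bigr).
\end{equation}
Apply Lemma \ref{l:taylor} with $H=\{\bx:\|\bx\|\in S\}$ and $s=\eps\xi$. With $g$ and $\lambda$ evaluated at $\bx$,
\begin{equation}\label{e:expansion}
\Delta^n=\eps\left(\frac{\xi\bU}{g},\,0\right)
+\eps^2\left(\frac{\xi^2}2\,\ba\Bigl(\bx,\frac{\bU}{g}\Bigr),\,\frac{\xi}{\lambda}\right)+\eps^2R_n,
\end{equation}
where $\|R_n\|\le(\xi^2+\xi)\rho(\eps\xi)$. This bound does not involve $\bx$, and by dominated convergence it tends to $0$ in $L^p$ for every finite $p$. So the limits below are uniform on $H$.

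We have $\E\xi=1$, $\E\xi^2=2$, $\E\bU=0$ and $\E[U_iU_j]=\delta_{ij}/3$. Taking expectations in \eqref{e:expansion} gives
\[
n\E[\Delta^n]\to\left(\frac{\bF}{\lambda^2}-\frac{\nabla\log\lambda}{3g^2},\ \frac1\lambda\right)=\left(\bb,\frac1{gv}\right),
\]
where the equality holds because $\nabla\log\lambda=\bF/v^2+\nabla g/g$. Also, \eqref{e:expansion} shows that $\sqrt n\,\Delta^n\to(\xi\bU/g,0)$ in $L^2$, which gives all the second moments.
\end{proof}

\section{The diffusion limit of the free path chain}\label{s:chain}

Besides Theorem \ref{t:main}, we need the bound
\begin{equation}\label{e:fourth}
\E\|\Delta^n\|^4=O(n^{-2})\quad\text{uniformly on compact subsets of }\cO,
\end{equation}
which is immediate from \eqref{e:expansion}. We also use the following standard results.

\begin{theorem}\label{t:SV}
Let $L=\frac12\sum c_{ij}\partial_i\partial_j+\sum\beta_i\partial_i$ on $\R^d$, where $\beta$ and the nonnegative definite matrix $c$ are bounded and continuous.
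\begin{enumerate}
\item[(a)] If $c$ is everywhere positive definite, the martingale problem for $L$ is well posed \cite[Theorem 7.2.1]{SV79}.
\item[(b)] If it is well posed, so is the martingale problem stopped on leaving any given open set \cite[Theorem 4.6.1]{EK86}.
\item[(c)] Suppose it is well posed. Let $(M^n_k)_{k\ge0}$ be Markov chains with $M^n_0\to w_0$ in probability, whose steps $J^n$ from a state $w$ satisfy
\[
n\E J^n\to\beta(w),\qquad n\E[J^n_iJ^n_j]\to c_{ij}(w),\qquad n\E\|J^n\|^4\to0
\]
uniformly in $w$. Then $(M^n_{\floor{nt}})_{t\ge0}$ converges in law to the solution started at $w_0$ \cite[Corollary 7.4.2]{EK86}.
\end{enumerate}
\end{theorem}

In \cite{EK86}, part (c) is stated with moments restricted to $\{\|J^n\|\le1\}$ and with the condition $n\P(\|J^n\|\ge\delta)\to0$ for each $\delta>0$. Our fourth moment condition implies the latter and makes the restriction immaterial.

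To localize, choose a continuous $\chi:\R^3\to[0,1]$ with compact support in $\cO$ that equals $1$ on an open neighborhood $V$ of $K$. Define a chain $(\bY^n_k,A^n_k)$ on $\R^4$, started at $(\bx_0,0)$, as follows. From $(\bx,t)$ it takes the flight step $\Delta^n$ with probability $\chi(\bx)$. Otherwise it takes the step $(n^{-1/2}\Gamma,n^{-1})$, where $\Gamma$ is a standard Gaussian vector in $\R^3$. We couple it with $(\bX^n_k,\cT^n_k)$ so that the two agree for $k\le\tau_n$.

By Theorem \ref{t:main} and \eqref{e:fourth}, the moment conditions in (c) hold with $\beta=(\chi\bb,\alpha)$ and $c=\operatorname{diag}(\kappa,\kappa,\kappa,0)$, where
\[
\alpha=\frac{\chi}{\lambda}+1-\chi,\qquad \kappa=\frac{2\chi}{3g^2}+1-\chi .
\]
Both functions are continuous and lie between positive constants. The martingale problem is well posed. Indeed, (a) applies to the spatial part $\cY$, whose generator is $L_0=\frac\kappa2\sum_{i\le3}\partial_i^2+\chi\bb\cdot\nabla$, and the last coordinate has no martingale part, so it is determined by $\cY$. Thus
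\begin{equation}\label{e:aux}
\bigl(\bY^n_{\floor{nt}},A^n_{\floor{nt}}\bigr)_{t\ge0}\Rightarrow\bigl(\cY_t,A(t)\bigr)_{t\ge0},
\qquad A(t)=\int_0^t\alpha(\cY_s)\,ds .
\end{equation}
On $V$ we have $L_0=G$ and $\alpha=1/\lambda$. By (b), $\cY$ and $\cX$ have the same law until they leave $V$.

For a path $f$ put $\eta(f)=\inf\{t:f(t)\notin K\}$. Call a continuous path \emph{regular} if $\eta(f)<\infty$ and $f(t)\in K^\circ$ for all $t<\eta(f)$.

\begin{lemma}\label{l:exit}
If $f$ is regular and $f_n\to f$ locally uniformly, then $\eta(f_n)\to\eta(f)$. Almost every path of $\cY$ is regular.
\end{lemma}

\begin{proof}
If $t<\eta(f)$, then $f([0,t])$ is a compact subset of $K^\circ$, so eventually $\eta(f_n)\ge t$. There are also times $t$ arbitrarily close to $\eta(f)$ with $f(t)\notin K$, and for each of them eventually $\eta(f_n)\le t$.

Let $\zeta$ be the first time $\cY$ hits $\partial K$. For large $p$, the function $L_0e^{px_1}$ is bounded below by a positive constant on $K$, so $\E\zeta<\infty$ by Dynkin's formula. By It\^o's formula and the time change theorem for continuous martingales, for small $h$,
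\[
\|\cY_{\zeta+h}\|-\|\cY_\zeta\|=B\left(\int_\zeta^{\zeta+h}\kappa(\cY_s)\,ds\right)+O(h),
\]
where $B$ is a standard Brownian motion. By the law of the iterated logarithm, this takes both signs for arbitrarily small $h$. Hence $\eta(\cY)=\zeta$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:chain}]
Skorokhod convergence to a continuous path is locally uniform. Consider the map sending a path in $\R^4$ to the exit time $\eta$ of its spatial part together with the path stopped at that time. By Lemma \ref{l:exit}, it is continuous at almost every path of $(\cY,A)$. Apply it to \eqref{e:aux}.
\end{proof}

\section{The trajectory on its natural time scale}\label{s:full}

\begin{proof}[Proof of Theorem \ref{t:full}]
Attach independent standard exponential variables $\xi_1,\xi_2,\dots$ to the steps of $(\bY^n_k,A^n_k)$, and use $\xi_k$ in \eqref{e:step} when the $k$th step is a flight. By Lemma \ref{l:taylor} and the monotonicity of $\theta$, there is $c_0>0$ such that $\theta(s)\ge c_0(s\wedge1)$ for all trajectories from the support of $\chi$. Hence, for each $n$, almost surely $A^n_k\to\infty$ as $k\to\infty$.

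Let $k_n(t)$ be the index $k$ with $A^n_k\le t<A^n_{k+1}$. If step $k+1$ is a flight, let $\bY^n(t)$ be the position reached a time $n^{3/4}(t-A^n_k)$ into that flight. Otherwise let $\bY^n(t)=\bY^n_k$. Then $\bY^n(t)=\bX^n(n^{3/4}t)$ for $t\le A^n_{\tau_n}$, and by that time both paths have left $K$.

By Skorokhod representation, \eqref{e:aux} can be realized as almost sure locally uniform convergence. Since $A$ is an increasing homeomorphism of $[0,\infty)$, we then have $k_n/n\to A^{-1}$ pointwise, and locally uniformly by monotonicity. Consequently
\[
\bigl(\bY^n_{k_n(t)}\bigr)_{t\ge0}\Rightarrow\cY\circ A^{-1},
\qquad \P\bigl(k_n(T)\ge n^2\bigr)\to0\quad\text{for each }T .
\]
By Lemma \ref{l:global}, a flight at step $k$ stays within $\xi_k/(g_0\sqrt n)$ of its starting point. So for $\delta>0$,
\[
\P\Bigl(\sup_{t\le T}\bigl\|\bY^n(t)-\bY^n_{k_n(t)}\bigr\|>\delta\Bigr)
\le\P\bigl(k_n(T)\ge n^2\bigr)+n^2e^{-\delta g_0\sqrt n}\to0 .
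\]
Thus $(\bY^n(t))_{t\ge0}\Rightarrow\cY\circ A^{-1}$. The paths of this limit are regular because those of $\cY$ are, so by Lemma \ref{l:exit} we may stop both sides on leaving $K$. The left side becomes $\bX^n((n^{3/4}t)\wedge\iota_n)$. Since $\alpha=1/\lambda$ on $V$, the right side has the law of $(\cX_{\Omega(t)\wedge\tau})_{t\ge0}$.

Finally, each $A^{-1}(t)$ is a bounded stopping time. Optional sampling and a change of variable show that, for $f\in C_c^2(\R^3)$,
\[
f\bigl(\cY_{A^{-1}(t)}\bigr)-\int_0^t\frac{L_0f}{\alpha}\bigl(\cY_{A^{-1}(s)}\bigr)\,ds
\]
is a martingale. By Theorem \ref{t:SV}(a), $\cY\circ A^{-1}$ is the diffusion with generator $L_0/\alpha$, and this operator equals $gv\,G$ on $V$.
\end{proof}

\begin{remark}
The direction of the first flight may be prescribed instead of uniform. By Lemma \ref{l:global} and \eqref{e:step}, the first step tends to $0$ whatever its direction, so Theorem \ref{t:SV}(c) can be applied from the first collision onward.
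\end{remark}

\section{Other dimensions and nonradial potentials}\label{s:general}

Extensions to $\R^d$ are outlined in \cite[Section 6]{HRW}. Since the proof above makes no use of angular momentum, it gives the following precise statement for flights with $\bU$ uniform on $\bS^{d-1}$ and the scaling (A1).

\begin{theorem}\label{t:general}
Let $\cO\subset\R^d$ be open, with compact and possibly empty boundary $Z$. Let $\cU$ be $C^1$ near $\overline\cO$, with $\cU<E$ on $\cO$ and $\cU=E$ on $Z$. Let $g\in C(\overline\cO)\cap C^1(\cO)$ with $\inf g>0$, and assume that \eqref{e:Z} holds on $\overline\cO$. Then, uniformly on compact subsets of $\cO$,
\begin{align*}
n\E[\Delta^n]&\to\left(-\frac1{dg^2}\left(\frac{(d-1)\nabla\cU}{mv^2}+\frac{\nabla g}g\right),\ \frac1{gv}\right),\\
n\E[\Delta^n(\Delta^n)^{\mathsf T}]&\to\frac2{dg^2}\operatorname{diag}(1,\dots,1,0).
\end{align*}
\end{theorem}

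\begin{proof}
Since $\nabla\cU\neq0$ on $Z$, the sets $\{\cU\le E\}$ and $\overline\cO$ coincide near $Z$, so trajectories stay in $\overline\cO$. The origin now plays no special role. In Lemma \ref{l:global}, let $\bW$ be a smooth compactly supported field so close to $2\bF/\|\bF\|^2$ on $Z$ that $\bW\cdot\bF>1$ there. The rest of Section \ref{s:free} is unchanged, except that $\E[U_iU_j]=\delta_{ij}/d$.
\end{proof}

\begin{remark}
Theorem 6.1 in the arXiv version of \cite{HRW} gives the variance as $(d-1)/(dg^2)$, which agrees with ours only for $d=3$. The constant can be checked with $\cU=0$ and $g=1$. The displacement is then exactly $n^{-1/2}\xi\bU$, and $\E[\xi^2U_1^2]=2/d$.
\end{remark}

\end{document}
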